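\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{construction}[thm]{Construction}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{rems}[thm]{Remarks}
\numberwithin{equation}{section}

\newcommand{\sH}{{\mathcal H}}
\newcommand{\sK}{{\mathscr K}}
\newcommand{\sS}{{\mathscr S}}
\newcommand{\htt}{\operatorname{ht}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Ext}{\operatorname{Ext}}

\begin{document}
\title{Stratifying Hecke endomorphism algebras by coinduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of the theorem of Du, Parshall and Scott which enlarges a Hecke algebra over $\mathbb Z[t,t^{-1}]$ to a standardly stratified endomorphism algebra. Their proof builds relatively injective modules inductively, inside an exact category. Here such modules are obtained in one step and without choices, by coinduction to a finite triangular algebra.
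\end{abstract}
\maketitle

\section{Introduction}

This paper concerns a theorem which Du, Parshall and Scott \cite{DPS17} proved on the way to their conjecture \cite{DPS98,DPS15} about Hecke endomorphism algebras.

Let $\sH$ be the Hecke algebra over $\mathbb Z[t,t^{-1}]$ of a finite Coxeter group, and let $S_\omega$, $\omega\in\Omega$, be its dual left cell modules. In \cite{DPS17}, each $S_\omega$ is placed at the bottom of a module $X_\omega$ which is filtered by dual left cell modules and is injective in a relative sense. Put $T^\dagger=\bigoplus_\omega X_\omega^{\oplus m_\omega}$, with all $m_\omega>0$. The main result \cite[Thm.~4.9]{DPS17} says that $A^\dagger=\End_\sH(T^\dagger)$ is standardly stratified, with a stratifying system given by the modules $\Hom_\sH(S_\omega,T^\dagger)$. We prove both the existence of the $X_\omega$ (Theorem~\ref{existence}) and this statement (Theorem~\ref{main}). The proof allows unequal parameters, any height function, and every choice of the $X_\omega$ permitted in \cite{DPS17}.

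The original proof sets up two exact categories and develops a relative $\Ext^1$, with a six-term exact sequence. It builds $X_\omega$ by killing relative extensions one height at a time, and then appeals to an exact category form of the stratification hypothesis of \cite{DPS98}. The later monograph \cite{DPS22} follows the same inductive plan, with further exact categories, to prove the conjecture itself. (The conjecture also asks for all $q$-permutation modules as summands, and is not treated here.)

Our approach is to make the filtration part of a module structure. Let $E$ be the product of the full matrix algebras acting on the $S_\omega$, and let $\rho:\sH\to E$ be the representation map. Let $C$ be the algebra generated by $\sH$ and $E$, subject only to the condition that each $h-\rho(h)$ lowers heights. A filtered $\sH$-module becomes a $C$-module as soon as a basis adapted to the filtration is chosen. One may then take
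$$X_\omega=\Hom_E(C,S_\omega),$$
and relative injectivity is Frobenius reciprocity. Exact categories, relative $\Ext$-groups and iterated extensions are not needed. The formula also provides a canonical choice of $X_\omega$, the lack of which is noted in \cite[Rem.~4.8]{DPS17}.

Several earlier ideas enter. The filtrations and the notion of relative injectivity in \S2 are those of \cite{DPS17}. Describing filtered modules by modules over a directed algebra, whose injectives give the relative injectives, is an idea from the theory of bocses; see Burt--Butler \cite{BB91} and Koenig--K\"ulshammer--Ovsienko \cite{KKO14}. In \cite{KKO14} the directed algebra is extracted, over a field, from an $A_\infty$-structure. Our $C$ is instead a universal construction in the style of Bergman \cite{Be74}. It is akin to Gyoja's $W$-graph algebra \cite{Gy84,Ha14} and to the path algebra quotients of Diaz-Lopez \cite{DL15}. Finally, the passage in \S4 from exactness of $\Hom_\sH(-,T^\dagger)$ to a stratification is a standard argument \cite{DR92,CPS96,DPS98}; see also \cite[\S3.5]{DPS22}. It is written out in full, and no result of these papers is assumed.

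\section{Stratified algebras and cell filtrations}

Throughout, $\sK=\mathbb Z[t,t^{-1}]$ and $K=\mathbb Q(t)$. A module or algebra is \emph{finite} if it is finitely generated as a $\sK$-module. We use two facts about $\sK$: it has global dimension $2$ (Hilbert's syzygy theorem), and finite projective $\sK$-modules are free (Swan \cite{Sw78}). The second is only a convenience; see Remark~\ref{final}(a). The first has the following familiar consequence (compare \cite{AG60}).

\begin{lem}\label{proj}
Let $M,N$ be finite modules for a finite $\sK$-algebra $B$, with $N$ projective over $\sK$. Then $\Hom_B(M,N)$ is finite and projective over $\sK$.
\end{lem}

\begin{proof}
A presentation $B^m\to B^n\to M\to0$ identifies $\Hom_B(M,N)$ with the kernel of a map $N^n\to N^m$. This kernel is a second syzygy over $\sK$.
\end{proof}

\subsection{Stratifying systems}
Let $A$ be a finite, $\sK$-projective algebra, and let $\leq$ be a preorder on a finite set $\Lambda$. Write $\lambda<\mu$ when $\lambda\leq\mu$ and $\mu\not\leq\lambda$. A \emph{stratifying system} consists of epimorphisms $P(\lambda)\to\Delta(\lambda)$, $\lambda\in\Lambda$, of finite left $A$-modules, with $P(\lambda)$ projective over $A$ and $\Delta(\lambda)$ projective over $\sK$, such that:
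\begin{itemize}
\item[(SS1)] $\Hom_A(P(\lambda),\Delta(\mu))=0$ unless $\lambda\leq\mu$;
\item[(SS2)] each irreducible $A$-module is a quotient of some $\Delta(\lambda)$;
\item[(SS3)] the kernel of $P(\lambda)\to\Delta(\lambda)$ has a finite filtration by modules $\Delta(\mu)$ with $\mu>\lambda$.
\end{itemize}

The algebra $A$ is \emph{standardly stratified} if there is a finite chain of idempotent ideals $J$, running from $0$ to $A$, such that each $A/J$ is $\sK$-projective and, for consecutive terms $J\subset J'$, the left $A/J$-module $J'/J$ is projective.\footnote{The ideals are then stratifying, that is, $\Ext^*_{A/J}$ and $\Ext^*_A$ agree on $A/J$-modules \cite{CPS90}. Indeed, let $I=I^2$ be an ideal of a ring $B$, projective as a left module, and let $N$ be a $B/I$-module. Since $\Hom_B(I,N)=0$, the resolution $0\to I\to B\to B/I\to0$ gives $\Ext_B^{>0}(B/I,N)=0$. So free $B/I$-resolutions compute $\Ext_B^*(-,N)$. Apply this to each $J'/J\subseteq A/J$ in turn.}

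\subsection{Cell filtrations and relative injectivity}
Let $\sH$ be the Hecke algebra over $\sK$ of a finite Coxeter group $W$, with arbitrary parameters as in \cite{Lu03}, and let $\Omega$ be the set of left cells \cite[Ch.~8]{Lu03}. For $\omega\in\Omega$, the right $\sH$-module $S_\omega$ is the $\sK$-dual of the left cell module. It is free of rank $|\omega|$ over $\sK$. Write $\omega\sim_{LR}\nu$ if $\omega$ and $\nu$ lie in the same two-sided cell. Only the following property of cells is needed.

\begin{lem}\label{orth}
If $\Hom_\sH(S_\omega,S_\nu)\neq0$, then $\omega\sim_{LR}\nu$.
\end{lem}

\begin{proof}
The regular trace form of $\sH$ specializes at $t=1$ to that of $\mathbb ZW$, so its discriminant is nonzero and $\sH_K$ is semisimple. The Kazhdan--Lusztig basis gives a chain of ideals in $\sH_K$ with one section for each two-sided cell, and that section is filtered by the corresponding left cell modules. Distinct sections of a chain of ideals in a semisimple algebra share no irreducible constituent. Hence neither do $(S_\omega)_K$ and $(S_\nu)_K$ when $\omega\not\sim_{LR}\nu$.
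\end{proof}

Fix a function $\htt:\Omega\to\mathbb Z$ which is constant on two-sided cells. This includes the height functions of \cite{DPS17}, which are also strictly increasing for $\leq_{LR}^{\rm op}$. The preorder on $\Omega$ is given by
$$\omega\preceq\nu\iff\htt(\omega)<\htt(\nu)\ \text{ or }\ \omega\sim_{LR}\nu.$$
Let $\sS_i$ be the class of modules isomorphic to finite direct sums of modules $S_\omega$ with $\htt(\omega)=i$.

Call a right $\sH$-module $M$ \emph{cell-filtered} if it has submodules $\cdots\subseteq M^{i-1}\subseteq M^i\subseteq\cdots$, equal to $0$ for $i\ll0$ and to $M$ for $i\gg0$, such that
$$\gr_iM:=M^i/M^{i-1}\in\sS_i\quad\text{for all }i.$$
Then $M$ is finite and free over $\sK$. If $N$ is also cell-filtered, Lemma~\ref{orth} gives $\Hom_\sH(M^i,N/N^i)=0$. Thus, \emph{every homomorphism $M\to N$ carries $M^i$ into $N^i$}. In particular, the filtration is unique.

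An exact sequence $0\to X\to Y\to Z\to0$ of cell-filtered modules is \emph{graded split} if each sequence $0\to\gr_iX\to\gr_iY\to\gr_iZ\to0$ of $\sH$-modules is split exact. A cell-filtered module $X$ is \emph{relatively injective} if every graded split sequence $0\to X\to Y\to Z\to0$ with $Z\in\bigcup_i\sS_i$ splits. If, in addition, $X^{n-1}=0$ and $X^n\cong S_\omega$ for $n=\htt(\omega)$, we call $X$ a \emph{completion} of $S_\omega$.

\begin{rem}
In \cite{DPS17}, $M^i$ is the intersection of $M$ with the sum of the irreducible submodules of $M_K$ of height at most $i$. For a cell-filtered module, that sum is $(M^i)_K$ and $M/M^i$ is torsion-free, so the two filtrations agree. Hence the cell-filtered modules and graded split sequences are the objects and conflations of $(\mathscr A(\sS),\mathscr E(\sS))$ in \cite[Constr.~3.8]{DPS17}, and relative injectivity says that $\Ext^1_{\mathscr E(\sS)}(Z,X)=0$ for all $Z\in\bigcup_i\sS_i$. Being a completion of $S_\omega$ is therefore exactly what is required of $X_\omega$ in \cite[Thms.~4.7, 4.9]{DPS17}.
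\end{rem}

\section{A construction of relatively injective modules}

View $S_\omega$ as the module of row vectors for the matrix algebra $M_{|\omega|}(\sK)$, and put
$$E=\prod_{\omega\in\Omega}M_{|\omega|}(\sK).$$
Then $\sH$ acts on all the $S_\omega$ through a homomorphism $\rho:\sH\to E$. Let $e_i\in E$ be the sum of the identity elements of the factors with $\htt(\omega)=i$. The $e_i$ are orthogonal central idempotents of $E$, with sum $1$.

\begin{construction}
Let $C$ be the quotient of the free product of the $\sK$-algebras $\sH$ and $E$ by the relations
$$e_i\bigl(h-\rho(h)\bigr)e_j=0\qquad(h\in\sH,\ i\leq j).$$
Thus, a right $C$-module is a $\sK$-module $M$ with right actions of both $\sH$ and $E$, such that
\begin{equation}\label{cong}
mh\equiv m\rho(h)\quad\text{modulo }\bigoplus_{j<i}Me_j\qquad(m\in Me_i,\ h\in\sH).
\end{equation}
For $\omega\in\Omega$, let
$$I_\omega=\Hom_E(C,S_\omega)$$
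be the coinduced module. It consists of the right $E$-linear maps $\phi:C\to S_\omega$, with the action $(\phi c)(c')=\phi(cc')$ of $C$. In particular, it is a right $\sH$-module.
\end{construction}

\begin{lem}\label{triangular}
The algebra $C$ is finite and contains $E$. Also, $e_iCe_i=e_iE$, and $e_iCe_j=0$ for $i<j$.
\end{lem}

\begin{proof}
The maps $\rho$ and $1_E$ define a retraction $C\to E$, so $E\subseteq C$. Let $N\subseteq C$ be the $E$-bimodule generated by the elements $h-\rho(h)$. It is finite, being a quotient of $E\otimes_\sK\sH\otimes_\sK E$, and $e_iNe_j=0$ for $i\leq j$. Hence $e_iN^ke_j=0$ unless $i\geq j+k$. In particular, $N^k=0$ for large $k$. Since $C=E+N+N^2+\cdots$, the lemma follows.
\end{proof}

\begin{thm}\label{existence}
The $\sH$-module $I_\omega$ is a completion of $S_\omega$.
\end{thm}

\begin{proof}
Put $X=I_\omega$ and $n=\htt(\omega)$. Like any module for the product of matrix algebras $E$, it has the form $\bigoplus_\nu V_\nu\otimes_\sK S_\nu$, where each $V_\nu$ is a $\sK$-direct summand of $X$. By Lemmas~\ref{proj} and~\ref{triangular}, the $V_\nu$ are finite and projective, hence free. So \eqref{cong} shows that $X$ is cell-filtered by the submodules $X^i=\bigoplus_{j\leq i}Xe_j$. By Lemma~\ref{triangular}, the $E$-module
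$$Xe_i\cong\Hom_E(e_iCe_n,S_\omega)$$
is $0$ for $i<n$ and is $S_\omega$ for $i=n$. Thus, $X^{n-1}=0$ and $X^n\cong S_\omega$.

Now let $0\to X\to Y\to Z\to0$ be graded split, and write $\gr_iY=\gr_iX\oplus G_i$ with $G_i\in\sS_i$. Identifying $G_i$ with a direct sum of modules $S_\nu$ makes it an $E$-module, on which $\sH$ acts through $\rho$. Since $G_i$ is $\sK$-free, some $\sK$-submodule $L_i\subseteq Y^i$ maps isomorphically onto $G_i$. Transport the action of $E$ to $L_i$. Then
$$Y=X\oplus\bigoplus_iL_i$$
is an $E$-module, with $Ye_i=Xe_i\oplus L_i$ and $Y^i=\bigoplus_{j\leq i}Ye_j$. The congruence \eqref{cong} holds on $Xe_i$, and it holds on $L_i$ by construction. So $Y$ is a $C$-module, and $X$ is a $C$-submodule.

Extend the $E$-linear map $X\to S_\omega$, $\phi\mapsto\phi(1)$, to $\pi:Y\to S_\omega$ by letting it vanish on each $L_i$. Define $r:Y\to X$ by $r(y)(c)=\pi(yc)$. This map is $C$-linear, hence $\sH$-linear. For $\phi\in X$ we have $r(\phi)(c)=(\phi c)(1)=\phi(c)$. Thus, $r$ splits the sequence.
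\end{proof}

\begin{example}
Let $W=\{1,s\}$, with $(T_s-t)(T_s+t^{-1})=0$, and give the cells $\{1\}$ and $\{s\}$ heights $0$ and $1$. Then $C$ is the algebra of triangular $2\times2$ matrices, with basis $e_0$, $e_1$, $u=e_1ue_0$, and $T_s=-t^{-1}e_0+te_1+u$. The left $\sH$-module $Ce_0$ is free on $e_0$. So $I_{\{1\}}\cong\Hom_\sK(\sH,\sK)\cong\sH$, while $I_{\{s\}}=S_{\{s\}}$. These are the two $q$-permutation modules.
\end{example}

\section{The stratification of $A^\dagger$}

In this section the completions are arbitrary, and the algebra $C$ plays no part in the proofs. We first need an extension property, which is the easy case of \cite[Lem.~3.10]{DPS17}.

\begin{lem}\label{extend}
Let $M$ be cell-filtered and let $X$ be relatively injective. Then every homomorphism $f:M^{i-1}\to X$ extends to $M$.
\end{lem}

\begin{proof}
It is enough to extend $f$ to $M^i$. Form the pushout
$$Y=(X\oplus M^i)/\{(f(m),-m):m\in M^{i-1}\},$$
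with its natural map $g:M^i\to Y$. Since $f(M^{i-1})\subseteq X^{i-1}$, we have $Y/X^{i-1}=X/X^{i-1}\oplus\gr_iM$. So $Y$ is cell-filtered, with $Y^j=X^j$ for $j<i$ and $Y^j=X^j+g(M^i)$ for $j\geq i$, and $0\to X\to Y\to\gr_iM\to0$ is graded split. Hence there is a retraction $r:Y\to X$, and $rg$ extends $f$.
\end{proof}

For each $\omega\in\Omega$, let $X_\omega$ be any completion of $S_\omega$, for instance $I_\omega$, and let $m_\omega$ be any positive integer. Put
$$T^\dagger=\bigoplus_{\omega\in\Omega}X_\omega^{\oplus m_\omega},\qquad A^\dagger=\End_\sH(T^\dagger).$$

\begin{thm}\label{main}
The modules $\Delta(\omega)=\Hom_\sH(S_\omega,T^\dagger)$ and $P(\omega)=\Hom_\sH(X_\omega,T^\dagger)$ form a stratifying system for $A^\dagger$ relative to $(\Omega,\preceq)$, and the $\mathbb Z[t,t^{-1}]$-algebra $A^\dagger$ is standardly stratified.
\end{thm}

\begin{proof}
Write $T=T^\dagger$ and $A=A^\dagger$. For cell-filtered $M$, the left $A$-module $M^\diamond=\Hom_\sH(M,T)$ is finite and $\sK$-projective by Lemma~\ref{proj}. This applies to $A$ and to each $\Delta(\omega)$. Let $F_i(M)\subseteq M^\diamond$ consist of the maps vanishing on $M^i$. By Lemma~\ref{extend}, applied to each summand $X_\omega$ of $T$, restriction gives isomorphisms
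\begin{equation}\label{sections}
M^\diamond/F_i(M)\cong(M^i)^\diamond,\qquad F_{i-1}(M)/F_i(M)\cong(\gr_iM)^\diamond.
\end{equation}
The last module is a direct sum of modules $\Delta(\nu)$ with $\htt(\nu)=i$.

Let $p_\omega\in A$ be the projection onto one copy of $X_\omega$. Then $P(\omega)\cong Ap_\omega$ is projective, and \eqref{sections} with $M=X_\omega$ gives (SS3). With $M=T$, it shows that $A$ is filtered by modules $\Delta(\nu)$. An irreducible module is a quotient of $A$, hence of one of these sections. This is (SS2). Next,
$$\Hom_A(P(\omega),\Delta(\nu))\cong p_\omega\Delta(\nu)\cong\Hom_\sH(S_\nu,X_\omega).$$
If this is nonzero, then $S_\nu$ has a nonzero map to some section $S_\mu$ of $X_\omega$. Here $\omega\preceq\mu$, and $\mu\sim_{LR}\nu$ by Lemma~\ref{orth}. This proves (SS1).

Finally, put $J_i=F_i(T)$. These are two-sided ideals, because $A$ preserves $T^i$, and they decrease from $A$ to $0$. Each $A/J_i\cong(T^i)^\diamond$ is $\sK$-projective. If $\htt(\omega)=i$, then $p_\omega\in J_{i-1}$ and
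$$(A/J_i)p_\omega\cong(X_\omega^i)^\diamond\cong\Delta(\omega).$$
So $\Delta(\omega)$ is a projective $A/J_i$-module, and $J_{i-1}\Delta(\omega)=\Delta(\omega)$. By \eqref{sections}, $J_{i-1}/J_i$ is a direct sum of such modules. It is therefore projective over $A/J_i$, and $J_{i-1}=J_{i-1}^2+J_i$. By descending induction on $i$, all the $J_i$ are idempotent. Thus, the distinct $J_i$ form the required chain.
\end{proof}

\begin{rems}\label{final}
(a) Swan's theorem can be avoided at the cost of making choices. Replace $S_\omega$ by a finite, $\sK$-projective $E$-module $U$ with $Ue_i=0$ for $i<n=\htt(\omega)$ and $Ue_n=S_\omega$. For $X=\Hom_E(C,U)$, Lemma~\ref{triangular} gives
$$Xe_i\cong Ue_i\oplus\bigoplus_{j<i}\Hom_E(e_iCe_j,Ue_j).$$
The sum over $j$ is projective over $\sK$, hence over $e_iE$. For $i=n+1,n+2,\dots$ in turn, choose $Ue_i$ to be a complement to this sum in a finite free $e_iE$-module. Then the $E$-module $X$ is a direct sum of modules $S_\nu$, and the rest of the proof of Theorem~\ref{existence} applies unchanged.

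(b) The module $T^\dagger$ is always faithful, since it contains every $S_\omega$ and $\bigoplus_\omega(S_\omega)_K$ is the dual of the regular $\sH_K$-module.

(c) Take $X_\omega=I_\omega$ and $m_\omega=|\omega|$. Since $\bigoplus_\omega S_\omega^{\oplus|\omega|}\cong\Hom_\sK(E,\sK)$ as a right $E$-module, the whole construction becomes
$$T^\dagger\cong\Hom_\sK(C,\sK).$$
It depends only on the dual left cell modules and the function $\htt$.
\end{rems}

\begin{thebibliography}{KKO14}

\bibitem[\sf AG60]{AG60} M. Auslander and O. Goldman, Maximal orders, {\it Trans. Amer. Math. Soc.} {\bf 97} (1960), 1--24.

\bibitem[\sf Be74]{Be74} G. Bergman, Coproducts and some universal ring constructions, {\it Trans. Amer. Math. Soc.} {\bf 200} (1974), 33--88.

\bibitem[\sf BB91]{BB91} W. Burt and M. Butler, Almost split sequences for bocses, in: {\it Representations of finite-dimensional algebras}, CMS Conf. Proc. {\bf 11} (1991), 89--121.

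\bibitem[\sf CPS90]{CPS90} E. Cline, B. Parshall, and L. Scott, Integral and graded quasi-hereditary algebras, I, {\it J. Algebra} {\bf 131} (1990), 126--160.

\bibitem[\sf CPS96]{CPS96} E. Cline, B. Parshall, and L. Scott, {\it Stratifying endomorphism algebras}, Mem. Amer. Math. Soc. {\bf 124} (1996), no.~591.

\bibitem[\sf DL15]{DL15} A. Diaz-Lopez, Representations of Hecke algebras on quotients of path algebras, arXiv:1509.02403.

\bibitem[\sf DR92]{DR92} V. Dlab and C. M. Ringel, The module theoretical approach to quasi-hereditary algebras, in: {\it Representations of algebras and related topics}, London Math. Soc. Lecture Note Ser. {\bf 168} (1992), 200--224.

\bibitem[\sf DPS98]{DPS98} J. Du, B. Parshall, and L. Scott, Stratifying endomorphism algebras associated to Hecke algebras, {\it J. Algebra} {\bf 203} (1998), 169--210.

\bibitem[\sf DPS15]{DPS15} J. Du, B. Parshall, and L. Scott, Extending Hecke endomorphism algebras, {\it Pacific J. Math.} {\bf 279} (2015), 229--254.

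\bibitem[\sf DPS17]{DPS17} J. Du, B. Parshall, and L. Scott, Stratifying endomorphism algebras using exact categories, {\it J. Algebra} {\bf 475} (2017), 229--250. Numbering as in arXiv:1601.01062.

\bibitem[\sf DPS22]{DPS22} J. Du, B. Parshall, and L. Scott, {\it An exact category approach to Hecke endomorphism algebras}, arXiv:2209.07675.

\bibitem[\sf Gy84]{Gy84} A. Gyoja, On the existence of a $W$-graph for an irreducible representation of a Coxeter group, {\it J. Algebra} {\bf 86} (1984), 422--438.

\bibitem[\sf Ha14]{Ha14} J. Hahn, $W$-graphs and Gyoja's $W$-graph algebra, arXiv:1405.4794.

\bibitem[\sf KKO14]{KKO14} S. Koenig, J. K\"ulshammer, and S. Ovsienko, Quasi-hereditary algebras, exact Borel subalgebras, $A_\infty$-categories and boxes, {\it Adv. Math.} {\bf 262} (2014), 546--592.

\bibitem[\sf Lu03]{Lu03} G. Lusztig, {\it Hecke algebras with unequal parameters}, CRM Monograph Series {\bf 18}, Amer. Math. Soc., Providence (2003).

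\bibitem[\sf Sw78]{Sw78} R. Swan, Projective modules over Laurent polynomial rings, {\it Trans. Amer. Math. Soc.} {\bf 237} (1978), 111--120.

\end{thebibliography}
\end{document}
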